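\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{\bf Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Qlf}{\mathcal{Q}^{\rm lf}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\wt}{\widetilde}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HOM}{\mathscr{H}om}
\newcommand{\END}{\mathscr{E}nd}
\newcommand{\GL}{\operatorname{GL}}
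\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\ed}{\operatorname{expdim}}

\begin{document}

\title[Nested Quot schemes on integral curves]{Irreducibility and dimension of nested Quot schemes on integral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H60, 14C05, 14H20, 16G60}
\keywords{Quot schemes, singular curves}

\begin{abstract}
Let $E$ be a vector bundle on an integral complex projective curve $C$. We study the nested Quot scheme of quotients $E\twoheadrightarrow F_1\twoheadrightarrow\cdots\twoheadrightarrow F_l$ of distinct positive ranks, when all degrees are large. For $l=1$ it is irreducible if and only if $C$ is locally planar. For locally planar $C$ of maximal multiplicity $m$, its dimension is governed by $\kappa=(m-2)(l-1)$. If $\kappa<4$ it has the expected dimension, with one component of that dimension. If $\kappa=4$ it has the expected dimension, with several such components. If $\kappa>4$ it is reducible, and its excess dimension grows at least quadratically with the corank of $F_1$. When all branches of $C$ have multiplicity at most two, it is irreducible exactly when $\kappa<4$.
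\end{abstract}

\maketitle

\section{Introduction}

Fix an integral projective curve $C$ over $\C$, of arithmetic genus $g$, and a vector bundle $E$ on it with rank $r$ and degree $e$. The degree of a sheaf $F$ of rank $k$ means $\chi(F)-k(1-g)$. For $0<k<r$ we write $\Q^k_d(E)$ for the Quot scheme of quotients with rank $k$ and degree $d$. When $C$ is smooth and $d\gg0$, this scheme is irreducible. That was shown in \cite{BDW} for trivial $E$, and by Popa and Roth \cite{PR} for all $E$. It is then also a normal local complete intersection \cite{GS}.

More generally, take ranks $r>k_1>\dots>k_l>0$ and degrees $\bd=(d_1,\dots,d_l)$. The nested Quot scheme, or hyperquot scheme, $\Q=\Q^{\bk}_{\bd}(E)$ parametrizes chains
$$E\twoheadrightarrow F_1\twoheadrightarrow\cdots\twoheadrightarrow F_l,\qquad \rk F_i=k_i,\quad \deg F_i=d_i.$$
With $k_0=r$ and $d_0=e$, its expected dimension is
$$\ed=\sum_{i=1}^l\big[d_ik_{i-1}-d_{i-1}k_i+k_i(k_{i-1}-k_i)(1-g)\big].$$
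On smooth curves its virtual class is constructed in \cite{MR}, and the related spaces of parabolic reductions are studied in \cite{Hol}. Rasul and Sebastian \cite{RS} proved that on a smooth curve $\Q$ is irreducible if $d_1\gg\dots\gg d_l\gg0$, and also if $l=2$ and $d_2\gg d_1\gg0$. They asked about the range $0\ll d_1\ll\dots\ll d_l$.

For singular curves, the classical results concern quotients of finite length. The compactified Jacobian is irreducible exactly when $C$ is locally planar \cite{AIK,Reg80,KK}. On such curves Rego \cite{Reg82} proved the irreducibility of the Quot schemes of points of $\O_C^r$. In positive rank, Rasul \cite{Ras} extended the theorem of Popa and Roth to nodal curves, and asked what happens on an arbitrary integral curve.

We answer both questions. Below, $\bd\gg0$ means that every $d_i$ exceeds a constant depending on $C$, $E$ and $\bk$. No relation among the $d_i$ is required.

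\begin{theorem*}[Corollary \ref{cor:main}]
For $d\gg0$, the scheme $\Q^k_d(E)$ is irreducible if and only if $C$ is locally planar.
\end{theorem*}

If $C$ is not locally planar, then $\Q$ is reducible for every $l$ and $\bd\gg0$ (Theorem \ref{thm:nonplanar}). For locally planar curves, the answer depends on $l$.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $C$ be locally planar, let $m$ be the largest multiplicity of a point of $C$, and put $\kappa=(m-2)(l-1)$. Let $\bd\gg0$.
\begin{enumerate}
\item If $\kappa<4$, then $\dim\Q=\ed$, and exactly one component has this dimension.
\item If $\kappa=4$, then $\dim\Q=\ed$, and at least two components have this dimension.
\item If $\kappa>4$, then at least two components have dimension $\geqslant\ed$, and $\dim\Q\geqslant\ed+\lfloor (r-k_1)/4\rfloor^2$.
\item Let $\kappa<4$. If $l=1$, or if every analytic branch of $C$ has multiplicity at most two, then $\Q$ is irreducible and generically smooth.
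\end{enumerate}
\end{theorem*}

The inequality $\kappa<4$ is the Platonic condition $\frac12+\frac1{l+1}+\frac1m>1$. It involves neither $E$ nor the ranks. For example, suppose $C$ has only ordinary multiple points. Then the schemes with two steps are irreducible exactly when $m\leqslant5$, and those with three or four steps exactly when $m\leqslant3$. For $l\geqslant5$ and any integral curve, $\Q$ is irreducible exactly when $C$ has at worst double points. On a smooth curve, $\Q$ is an integral normal local complete intersection for all $l$ and all $\bd\gg0$.

One point is left open. Suppose $\kappa<4$, $l\in\{2,3,4\}$, and some branch has multiplicity $3$, $4$ or $5$. Then (1) holds, but we do not exclude further components of dimension less than $\ed$. See Remark \ref{rem:open}.

The proof and the paper are arranged as follows. Section 2 shows that obstructed chains have large codimension on a smooth curve. In Section 3 we stratify $\Q$ by the stalks of the kernels at the singular points. The dimension of a stratum differs from $\ed$ by a local invariant, which is unchanged by adding free summands when $C$ is Gorenstein. Section 4 treats the open stratum. In Section 5 we estimate the local invariant by passing to quotients of finite length, and then to commuting matrices preserving a flag. The three cases of the theorem come from Simson's classification \cite{Sim} of invariant flags of a nilpotent operator into finite, tame and wild types. The link between orbit counts and commuting varieties in parabolic subalgebras is taken from \cite{BE,BB}, which deal with the plane. On a singular curve, a dimension count does not by itself rule out small components, so in Section 6 we construct smoothings. Section 7 globalizes them and proves the theorems.

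\medskip
\noindent{\bf Notations.}
We write $\omega$ for the dualizing sheaf of $C$, $\Sigma$ for its singular set, and $\nu:\wt C\to C$ for its normalization. The letter $c$ denotes constants independent of $\bd$.

\section{Preliminaries}

We record a point of $\Q$ by its kernels
$$S_1\subset\dots\subset S_l\subset S_{l+1}=E.$$
Put $s_i=\rk S_i=r-k_i$, with $s_0=0$ and $s_{l+1}=r$. We shall also use the \emph{nested Quot scheme of points} $\Q^0_{\bd}(E)$, for which all $k_i$ are zero. Lemma \ref{lem:obs} and Proposition \ref{prop:strata} apply to it as well. Set
$$\chi(S,S')=\rk S\deg S'-\rk S'\deg S+\rk S\rk S'(1-g).$$
Then
\begin{equation}\label{eq:ed}
\ed=\sum_{i=1}^l\big(\chi(S_i,S_{i+1})-\chi(S_i,S_i)\big).
\end{equation}
The coefficient of $d_i$ in $\ed$ is $s_{i+1}-s_{i-1}$. For the scheme of points, $\ed=rd_1$.

Let $\Qlf\subset\Q$ be the open set where all the $S_i$ are locally free. It is open in the stack of sections of a smooth stack over $C$, namely that of chains of linear maps ending in a fibre of $E$. Along $S_\bullet\in\Qlf$, the tangent complex of the latter stack is the injection
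$$\bigoplus_{i=1}^l\END(S_i)\longrightarrow\bigoplus_{i=1}^l\HOM(S_i,S_{i+1}).$$
Its cokernel $\T$ has $\chi(\T)=\ed$. For an effective Cartier divisor $D$, restriction gives a morphism $\ev_D$ from $\Qlf$ to the smooth stack of chains of maps of free $\O_D$-modules ending in $E|_D$. Standard deformation theory gives two facts.
\begin{itemize}
\item Near $S_\bullet$, the scheme $\Qlf$ is cut out by $h^1(\T)$ equations in a smooth scheme of dimension $h^0(\T)$.
\item If $H^1(\T(-D))=0$, then $\Qlf$ and $\ev_D$ are smooth at $S_\bullet$.
\end{itemize}

For any $S_\bullet\in\Q$, let $\G$ be the quotient of $\END(E)$ by the subsheaf of endomorphisms preserving every $S_i$. The next lemma uses the familiar description of obstructions as nilpotent Higgs fields, as in \cite{Lau}.

\begin{lemma}\label{lem:obs}
If $\Hom(F_1,E\otimes\omega(D))=0$, then $H^1(\G(-D))=0$. If moreover $S_\bullet\in\Qlf$, then $H^1(\T(-D))=0$.
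\end{lemma}
\begin{proof}
By duality, a functional on $H^1(\G(-D))$ is a map $\psi:E\to E\otimes\omega(D)$ which is orthogonal to $\HOM(E,S_1)$ under the trace pairing. Such a map kills $S_1$, so it is zero. The natural map $\G\to\T$ is generically an isomorphism, which gives the second assertion.
\end{proof}

The hypothesis always holds on $\Q^0_\bd(E)$. Hence $\Q^0_\bd(E)^{\rm lf}$ is smooth of dimension $rd_1$, and every $\ev_D$ is smooth on it.

\begin{lemma}\label{lem:sat}
Let $C$ be smooth and let $\bar S_\bullet$ be a flag of subbundles of $E$. The chains $S_\bullet$ with $S_i\subset\bar S_i$ of colength $t_i$ form a set of dimension at most $\sum_i(s_i-s_{i-1})t_i$.
\end{lemma}
\begin{proof}
The question is analytically local near the support of the $\bar S_i/S_i$. So we may take $C=\mathbb A^1$ and $\bar S_\bullet$ constant. Choose bases of the $T_i=\bar S_i/S_i$. The chain is then determined by a representation $T_1\to\dots\to T_l$ of a quiver of type $A$, an endomorphism of it, and $s_i-s_{i-1}$ vectors of $T_i$ for each $i$. There are finitely many orbits of representations, so the first two data have $\sum t_i^2$ parameters. The group $\prod\GL_{t_i}$ acts freely on the full data.
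\end{proof}

\begin{lemma}\label{lem:smooth}
Let $C$ be smooth and let $N$ be a line bundle. The locus in $\Q$ where $\Hom(F_1,N)\neq0$ has dimension at most $\ed-\min_i d_i+c$.
\end{lemma}
\begin{proof}
Fix a nonzero $\psi:E\to N$ and an index $1\leqslant j\leqslant l$. Since $\Hom(E,N)$ is a fixed space, it suffices to bound, uniformly in $\psi$, the set of chains with $\psi(S_j)=0$ and $\psi(S_{j+1})\neq0$. Put $E'=\ker\psi$ and $L=E/E'\subset N$. The degree of $L$ is bounded below in terms of $E$.

First let $S_\bullet$ be a flag of subbundles. It is a section $\sigma$ of the smooth fibration $Y\to C$ of flags whose $j$-th member lies in $E'$. The normal bundle of $Y$ in the flag bundle pulls back to $\HOM(S_j,L)$. Therefore
$$\chi(\sigma^*T_{Y/C})=\ed-\chi(S_j,L)\leqslant\ed-d_j+c.$$
Let $\mathcal P$ be the sheaf of endomorphisms of $E$ preserving $E'$. The stabilizer of a hyperplane is transitive on flags whose $j$-th member lies in it and whose $(j+1)$-st member does not. So $\mathcal P\to\sigma^*T_{Y/C}$ is generically surjective. As $\mathcal P$ is an extension of $\O_C$ by $E^\vee\otimes E'$, we get
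$$h^1(\sigma^*T_{Y/C})\leqslant h^1(\mathcal P)\leqslant g+h^1(\END E)+h^0(E^\vee\otimes N).$$
Thus these sections form a set of dimension at most $\ed-d_j+c$.

In general, let $t_i$ be the colength of $S_i$ in its saturation. Apply the previous bound to the saturated flag, and then Lemma \ref{lem:sat}. The dimension is at most
$$\ed-\sum_i(s_{i+1}-s_{i-1})t_i-(d_j-t_j)+c+\sum_i(s_i-s_{i-1})t_i.$$
Since $s_{i+1}>s_i$, this is at most $\ed-d_j+c$.
\end{proof}

\section{Stratification by local type}

Let $R$ be the semilocal ring of $C$ along $\Sigma$ and $\wt R$ its normalization. Let $\mathfrak c$ be the conductor, and $\Delta\subset\wt C$ the divisor it defines. Put $\Lambda=\wt R/\mathfrak c$ and $\Lambda_0=R/\mathfrak c$.

A torsion-free $R$-module $M$ of rank $s$ satisfies $\mathfrak c\wt M\subset M\subset\wt M$, where $\wt M=\wt RM\cong\wt R^s$. So $M$ is the preimage of a $\Lambda_0$-submodule $U\subset\Lambda^s$ with $\Lambda U=\Lambda^s$. These submodules form a variety $G_s$, locally closed in a union of Grassmannians. The isomorphism classes of modules are the $\GL_s(\Lambda)$-orbits on $G_s$. Let $h(M,M')$ be the codimension of $\{\alpha:\alpha(U)\subset U'\}$ in $\Hom_\Lambda(\Lambda^s,\Lambda^{s'})$. In particular, the orbit of $M$ has dimension $h(M,M)$.

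For a torsion-free sheaf $S$ on $C$, let $\wt S$ be $\nu^*S$ modulo torsion. The number $\deg\wt S-\deg S$ depends only on the rank and on $\dim U$. If $S,S'$ have stalks $M,M'$ along $\Sigma$, define
\begin{equation}\label{eq:eps}
\begin{aligned}
\epsilon(M,M')&=\chi(\HOM(S,S'))-\chi(S,S')\\
&=\chi(\wt S,\wt S')-h(M,M')-\chi(S,S'),
\end{aligned}
\end{equation}
where $\chi(\wt S,\wt S')$ is computed on $\wt C$. The second expression shows that $\epsilon$ depends only on $M$ and $M'$. The first shows that it is additive in each variable, and that $\epsilon(R,M)=0$. If $C$ is Gorenstein, then $S\mapsto S^*=\HOM(S,\O_C)$ is a duality which negates degrees. In that case $\epsilon(M,R)=0$ and $\epsilon(M,M')=\epsilon(M'^*,M^*)$.

The \emph{type} of $S_\bullet\in\Q$ is the tuple $(M_1,\dots,M_l)$ of isomorphism classes of its stalks along $\Sigma$. Put $M_{l+1}=R^r$ and $H=\prod_{i\leqslant l}\GL_{s_i}(\Lambda)$. A \emph{family of types} is an irreducible, locally closed, $H$-stable set $B\subset\prod_iG_{s_i}$ on which $\dim U_i$, $h(M_i,M_i)$ and $h(M_i,M_{i+1})$ are constant. Its number of moduli and its \emph{excess} are
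\begin{align*}
\mu(B)&=\dim B-\sum_ih(M_i,M_i),\\
\ex(B)&=\mu(B)+\sum_i\big(\epsilon(M_i,M_{i+1})-\epsilon(M_i,M_i)\big).
\end{align*}
The tuples of free modules form one orbit $B_0$, and $\ex(B_0)=0$. We call $B$ \emph{nontrivial} if it is disjoint from $B_0$. The complement of $B_0$ is a finite union of nontrivial families. Let $\Q_B\subset\Q$ be the set of chains with type in $B$, so that $\Q_{B_0}=\Qlf$.

\begin{proposition}\label{prop:strata}
The set $\Q_B$ is constructible, and each of its components has dimension at least $\ed+\ex(B)$. For a nested Quot scheme of points, equality holds. For each $B$, the set $\Q_B$ is nonempty for some $\bd$.
\end{proposition}
\begin{proof}
As $S_\bullet$ runs over $\Q_B$, the chains $\wt S_\bullet\subset\nu^*E$ lie in a single nested Quot scheme $\wt\Q$ on $\wt C$. Let $\wt\Q'\to\wt\Q$ be the $H$-torsor of trivializations of the $\wt S_i|_\Delta$. Fix a trivialization of $E$ along $\Sigma$. The inclusions define a morphism
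$$\wt\Q'\longrightarrow\mathbb A:=\prod_{i=1}^l\Hom_\Lambda(\Lambda^{s_i},\Lambda^{s_{i+1}}).$$
Let $\mathbb A_B\subset B\times\mathbb A$ be the vector bundle over $B$ defined by $\alpha_i(U_i)\subset U_{i+1}$, with $U_{l+1}=\Lambda_0^r$. Taking $S_i$ to be the preimage of $U_i$ in $\nu_*\wt S_i$ gives a morphism $\wt\Q'\times_{\mathbb A}\mathbb A_B\to\Q$. Its image is $\Q_B$, and its fibres are free $H$-orbits.

Every component of $\wt\Q$ has at least the expected dimension, and $\mathbb A$ is smooth. So every component of $\Q_B$ has dimension at least
$$\sum_i\big(\chi(\wt S_i,\wt S_{i+1})-\chi(\wt S_i,\wt S_i)\big)+\dim B-\sum_ih(M_i,M_{i+1}).$$
By \eqref{eq:ed} and \eqref{eq:eps}, this number is $\ed+\ex(B)$. Equality holds over the locus in $\wt\Q$ where $H^1(\T(-\Delta))=0$, because there $\wt\Q'\to\mathbb A$ is smooth and $\wt\Q$ has the expected dimension. For schemes of points this locus is all of $\wt\Q$.

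Finally, choose sheaves with the prescribed stalks. After twisting by sufficiently negative line bundles, embed $S_l$ in $E$, then $S_{l-1}$ in $S_l$, and so on.
\end{proof}

\begin{proposition}\label{prop:large}
Let $N$ be a torsion-free sheaf on $C$, and let $r>k_1>\dots>k_l>0$.
\begin{enumerate}
\item The locus in $\Q$ where $\Hom(F_1,N)\neq0$ has dimension at most $\ed-\min_id_i+c$.
\item Fix $B$ and let $\bd\gg0$. Then $\Q_B$ is nonempty of pure dimension $\ed+\ex(B)$, and $\Hom(F_1,N)=0$ at a general point of each component.
\end{enumerate}
\end{proposition}
\begin{proof}
Embed $N$ in a direct sum of copies of $\nu_*\wt N$, with $\wt N$ a line bundle. We have $\Hom(F_1,\nu_*\wt N)=\Hom(\nu^*E/\wt S_1,\wt N)$. For each $B$, the fibres of $\Q_B\to\wt\Q$ have dimension at most $\dim B$. The degrees and expected dimensions on $C$ and $\wt C$ differ by constants. So (1) follows from Lemma \ref{lem:smooth}, applied to finitely many $B$.

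By (1) and the lower bound in Proposition \ref{prop:strata}, we have $\Hom(F_1,N)=0$ generically on each component of $\Q_B$. We may enlarge $N$ so that it contains $\nu_*(\nu^*E\otimes\omega_{\wt C}(\Delta))$. Then Lemma \ref{lem:obs} puts the general points in the locus where that lower bound is an equality.

For nonemptiness, start from any chain with type in $B$. At a general smooth point $p$, replace $S_i$ by the kernel of a surjection $S_i\to\C_p$ which kills $S_{i-1}$. This raises $d_i$ by one, and changes neither the other degrees nor the type.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $C$ be Gorenstein. After shrinking the families, the excess is unchanged by each of the following operations: adding or removing a free summand in one of the $M_i$; appending a free module to the tuple; replacing the tuple by $(M_l^*,\dots,M_1^*)$.
\end{lemma}
\begin{proof}
The terms involving $\epsilon$ are unchanged by the properties listed after \eqref{eq:eps}. Each operation can be performed in families. It is injective on isomorphism classes, by reflexivity and by the Krull--Schmidt theorem over the completion. So the number of moduli is unchanged too.
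\end{proof}

\section{Irreducibility of the locally free locus}

\begin{proposition}\label{prop:lf}
For $\bd\gg0$, the scheme $\Qlf$ is an integral normal local complete intersection of dimension $\ed$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:large}, it is nonempty of pure dimension $\ed=\chi(\T)$. So it is a local complete intersection. By Lemma \ref{lem:obs} and Proposition \ref{prop:large}(1), its singular locus has codimension at least $\min d_i-c$. Hence it is normal. We prove irreducibility by induction on $l$, the case $l=0$ being a point.

Choose an exact sequence of vector bundles $0\to N\to E\to E'\to0$ with $\rk E'=s_l$. We claim that a general point of each component of $\Qlf$ has the following properties.
\begin{enumerate}
\item[(a)] The map $S_l\to E'$ is an isomorphism generically and along $\Sigma$.
\item[(b)] The map $S_{l-1}\to E'$ is injective on every fibre.
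\item[(c)] $\Ext^1(S_l,N)=0$.
\end{enumerate}

There is a number $b$ such that no nonzero $\theta\in\Hom(N,E\otimes\omega)$ vanishes at more than $b$ smooth points. Take an effective Cartier divisor $D$, of degree greater than $g$, whose support contains $\Sigma$ and more than $b+\dim\Hom(N,E\otimes\omega)$ smooth points. By Proposition \ref{prop:large}, we may restrict to the dense open set where $\Hom(F_1,E\otimes\omega(D))=0$. There $\ev_D$ is smooth. So is $\ev_p$ for every smooth point $p$, since $\O(p)$ embeds in $\O(D)$.

Smoothness of $\ev_D$ gives (a). As $s_{l-1}<s_l<r$, the failure of (b) at a given point has codimension at least two among chains of linear maps. Letting the point vary proves (b).

By duality, the failure of (c) gives a nonzero map $N\to S_l\otimes\omega$. Thus some nonzero $\theta$ takes its values in the image of $S_l$ at all smooth points of $D$. These images are general proper subspaces of the fibres of $E$. Each $\theta$ imposes a condition at all but $b$ of the points. This exceeds the number of parameters for $\theta$, so (c) holds.

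Consider the space of chains $S_1\subset\dots\subset S_l\subset E'$ of locally free sheaves satisfying (a), (b) and (c). Forgetting $S_l$ maps it to the locally free locus of a nested Quot scheme of $E'$ with $l-1$ steps and degrees $d_i-e+\deg E'$. That locus is irreducible by induction. Our space is open in the relative Quot scheme of finite length quotients of the vector bundles $E'/S_{l-1}$, supported on $C\setminus\Sigma$. This relative Quot scheme is smooth over its base with irreducible fibres. So our space is irreducible.

By (c), the lifts of $S_l\to E'$ to $E$ form an affine bundle over it, with fibre $\Hom(S_l,N)$. The total space is the dense open subset of $\Qlf$ defined by (a), (b) and (c).
\end{proof}

\section{Nested Quot schemes of points}

Let $p\in C$ be a planar point of multiplicity $m$, with local equation $f(x,y)$. Choose the coordinates so that $f(0,y)$ has order $m$. Let $V$ be a vector space of dimension $n$ with a flag
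$$V=V^1\supseteq V^2\supseteq\dots\supseteq V^{l+1}=0.$$
Let $\p\subset\mathfrak{gl}(V)$ be the algebra preserving the flag, and $P$ its group of units. Denote by $Z_f(\p)$ the analytic space of commuting pairs $(X,Y)\in\p^2$ which have small eigenvalues and satisfy $f(X,Y)=0$. The nilpotent pairs form an algebraic variety $N_f(\p)$.

Put $F_i=V/V^{l+2-i}$. The part of $\Q^0_\bd(\O_C^r)$ supported near $p$ is the quotient, by a free action of $P$, of the open subset of $Z_f(\p)\times V^r$ where the $r$ vectors generate $V$. Consequently
\begin{equation}\label{eq:adhm}
\dim\Q^0_\bd(\O_C^r)-rn=\dim Z_f(\p)-\dim\p
\end{equation}
at corresponding points. The same relation holds between the locus supported at $p$ and $N_f(\p)$.

We use the following theorem of Simson \cite{Sim}; for $l=2$ see also \cite{RSch}. Consider the category of chains $V^l\subseteq\dots\subseteq V^1$ of finite-dimensional $\C[y]/(y^m)$-modules.
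\begin{itemize}
\item If $(m-2)(l-1)<4$, it has finitely many indecomposable objects.
\item If $(l,m)$ is $(2,6)$, $(3,4)$ or $(5,3)$, that is, if $(m-2)(l-1)=4$, it is tame. So the indecomposable objects of each dimension lie in finitely many algebraic families with at most one parameter.
\end{itemize}

\begin{lemma}\label{lem:upper}
Let $n>0$. If $(m-2)(l-1)<4$, then $\dim N_f(\p)<\dim\p$. If $(m-2)(l-1)=4$, then $\dim N_f(\p)\leqslant\dim\p$.
\end{lemma}
\begin{proof}
A commuting nilpotent pair in $\p$ is strictly triangular for some complete flag refining $V^\bullet$. So a cocharacter of $P$ contracts it to $(0,0)$. Hence every component of $N_f(\p)$ contains $(0,0)$. The varieties $N_{f(\tau x,y)}(\p)$ with $\tau\neq0$ are isomorphic by scaling $X$, and $\tau=0$ gives $N_{y^m}(\p)$. By semicontinuity of fibre dimension at $(0,0)$, it suffices to treat $f=y^m$.

An element $Y\in\p$ with $Y^m=0$ is an object of the above category. Consider those $Y$ which have $k\geqslant1$ indecomposable summands and whose endomorphism algebra has dimension $a$. They form a set of dimension at most $\dim\p-a$ in the finite case, and at most $\dim\p-a+k$ in the tame case. For each of them, the nilpotent endomorphisms $X$ form a variety of dimension $a-k$. Adding gives the result.
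\end{proof}

\begin{proposition}\label{prop:neg}
Let $C$ be locally planar and $\kappa=(m-2)(l-1)$, with $m$ the largest multiplicity. Let $B$ be a nontrivial family of types. If $\kappa<4$, then $\ex(B)<0$. If $\kappa=4$, then $\ex(B)\leqslant0$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:stable}, we may assume that all the ranks equal $r$. Then $\Q_B$ is nonempty in some $\Q^0_\bd(\O_C^r)$, and has dimension $rd_1+\ex(B)$. For its points, the support of $F_1$ meets $\Sigma$.

Split $F_\bullet$ into its parts at the points of $\Sigma$ and its part on $C\setminus\Sigma$. A part of length $n$ on $C\setminus\Sigma$ has $rn$ parameters. By Lemma \ref{lem:upper} and \eqref{eq:adhm}, a nonzero part of length $n$ at a singular point has fewer than $rn$ parameters if $\kappa<4$, and at most $rn$ if $\kappa=4$.
\end{proof}

We turn to families with nonnegative excess.

\begin{lemma}\label{lem:W}
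Let $C$ be any integral curve, and let $d_1>0$. Let $W\subset\Q^0_\bd(\O^r_C)$ be an irreducible variety of quotients supported at one point $p$, with $\dim W\geqslant rd_1$. Then the general types occurring in $W$ form a nontrivial family $B$, and $\ex(B)\geqslant\dim W-rd_1$.
\end{lemma}
\begin{proof}
The inequality follows from Proposition \ref{prop:strata}. If $B=B_0$, then $W$ is dense in a component of $\Qlf$. But $\ev_D$ is smooth for a Cartier divisor $D$ containing $p$. So at a general point of that component $S_1=\O_C^r$ near $p$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:graded}
Let $V=V_0\oplus\dots\oplus V_{m-1}$ be a graded $\C[x,y]$-module generated by $V_0$, and let the $V^a$ be graded submodules. Write $\p_j$ for the part of $\p$ of degree $j$. For any $f$ of multiplicity at least $m$, the variety $N_f(\p)$ contains a subvariety of dimension at least $\dim\p+\dim\p_1-\dim\p_0$, consisting of modules with $\dim V_0$ generators.
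\end{lemma}
\begin{proof}
Let $Z$ be the set of commuting pairs $(X,Y)$ in $\p_{\geqslant1}$ such that $XV_{\geqslant j}+YV_{\geqslant j}=V_{\geqslant j+1}$ for all $j\geqslant0$. This is an open condition, and the given module satisfies it. The commutator lies in $\p_{\geqslant2}$, so
$$\dim Z\geqslant2\dim\p_{\geqslant1}-\dim\p_{\geqslant2}=\dim\p_{\geqslant1}+\dim\p_1.$$
Every monomial of degree $m$ vanishes on $Z$, so $Z\subset N_f(\p)$. A pair in $Z$ determines the filtration $V_{\geqslant j}$. Hence $P\times^{P_{\geqslant0}}Z\to N_f(\p)$ is injective, where $P_{\geqslant0}$ is the group of units of $\p_{\geqslant0}$. The bound follows.
\end{proof}

If $n_{a,j}=\dim(V^a/V^{a+1})_j$, then
\begin{equation}\label{eq:pj}
\dim\p_i=\sum_j\sum_{a\leqslant b}n_{a,j}\,n_{b,j+i}.
\end{equation}
Here are three examples. In each we list the rows $(n_{a,j})_j$.

\smallskip
\noindent{\bf (I)} $(l,m)=(2,6)$. Take $V=\C[x,y]/(x^3,x^2y^2,xy^4,y^6)$ and $V^2=(x^2,xy^2,y^4)$. The rows are $(1,2,2,1,0,0)$ and $(0,0,1,2,2,1)$. So $\dim\p_0=\dim\p_1=24$.

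\smallskip
\noindent{\bf (II)} $(l,m)=(3,4)$. Take $V=\C[x,y]/(x^2,xy^2,y^4)$, $V^2=(x,y^2)$ and $V^3=(xy,y^3)$. The rows are $(1,1,0,0)$, $(0,1,1,0)$ and $(0,0,1,1)$. So $\dim\p_0=\dim\p_1=8$.

\smallskip
\noindent{\bf (III)} $(l,m)=(5,3)$. Take $V=(x,y)/(x^3,x^2y^2,y^3)$, with $x,y$ placed in degree zero. Cut its basis into five groups,
$$x\ \big|\ y,\ x^2\ \big|\ xy\ \big|\ y^2,\ x^2y\ \big|\ xy^2,$$
and let $V^a$ be spanned by the $a$-th and later groups. The rows are $(1,0,0)$, $(1,1,0)$, $(0,1,0)$, $(0,1,1)$ and $(0,0,1)$. So $\dim\p_0=\dim\p_1=12$.

\smallskip
The block sizes $(6,6)$ and $(2,2,2)$ of the first two examples are among those shown in \cite{BB} to carry infinitely many nilpotent orbits.

\begin{proposition}\label{prop:pos}
Let $C$ be locally planar and let $0<s_1<\dots<s_l$. If $\kappa\geqslant4$, there is a nontrivial family of types $B$ with these ranks and $\ex(B)\geqslant0$. If $\kappa>4$, it can be chosen with $\ex(B)\geqslant\lfloor s_1/4\rfloor^2$.
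\end{proposition}
\begin{proof}
By Lemma \ref{lem:stable}, it suffices to find such a family with at most $l$ entries, whose $i$-th entry has rank at most $s_i$.

If $\kappa\geqslant4$, then $(l,m)$ is componentwise at least one of the pairs in (I)--(III). Apply Lemmas \ref{lem:graded} and \ref{lem:W} at a point of multiplicity $m$. Examples (I) and (II) give nontrivial families of rank one modules with $\ex\geqslant0$. Example (III) gives one with all ranks two. In it $F_5$ has length one, so $M_5\cong\m\oplus R$, where $\m$ is the ideal of the point. Remove the summand $R$, then dualize and reverse the tuple. The ranks become $(1,2,2,2,2)$, as required.

If $\kappa>4$, then $(l,m)$ is at least one of $(2,7)$, $(3,5)$, $(4,4)$ and $(6,3)$. For each of these we give a module with at most four generators and $\dim\p_1-\dim\p_0=1$.

For the first two pairs, take $V$ from (I) or (II). Define $V'$ in the same way, with the relation $y^6$ replaced by $y^7$, or $y^4$ by $y^5$. Compared with $V\oplus V$, the module $V\oplus V'$ has one more basis vector, in a new top degree and in the last member of the flag. By \eqref{eq:pj}, this raises $\dim\p_1$ by two and $\dim\p_0$ by one.

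For the last two pairs, take $V\oplus V$ with $V$ from (II) or (III). Lengthen the flag by a line in the top degree part of its last nonzero member. This lowers $\dim\p_0$ by one and leaves $\dim\p_1$ unchanged.

A direct sum of $t$ copies of any of these modules has at most $4t$ generators, and $\dim\p_1-\dim\p_0=t^2$. Take $t=\lfloor s_1/4\rfloor$. If $t=0$, the family found before suffices.
\end{proof}

\section{Smoothing chains of modules}

Let $A=\C\{x,y\}/(f)$ be the analytic local ring at $p$ of a reduced plane curve germ. Every such germ occurs on an integral projective curve, and we use the Quot schemes of points of such a curve near $p$.

A \emph{chain} is now a sequence of arbitrary maps $M_1\to\dots\to M_l$ between finite torsion-free $A$-modules, each having the same rank on all branches. A \emph{deformation} is a lift to a chain of finite $A\{t\}$-modules which are flat over $\C\{t\}$. For small $t$ it has a \emph{member}, the chain of stalks at $p$ of the fibre over $t$. It is a \emph{smoothing} if the members with $t\neq0$ consist of free modules. Two chains are \emph{stably equivalent} if one is obtained from the other by adding or removing free summands, and by adding to the maps homomorphisms which factor through free modules.

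\begin{lemma}\label{lem:chain}
\begin{enumerate}
\item Smoothability is invariant under stable equivalence.
\item Every chain is stably equivalent to a chain $M_1\subset\dots\subset M_l\subset A^r$ of finite colength. Such a chain is smoothable if and only if the corresponding point of $\Q^0_\bd(\O_C^r)$ lies in the closure of the locally free locus.
\item If a chain has a deformation whose members with $t\neq0$ are smoothable, then it is smoothable.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $A$ is Gorenstein, $\Ext^1_A(M,A)=0$ for torsion-free $M$. So maps $M\to A$ lift to any deformation of $M$, as do maps $A\to M$. In particular, free summands lift. Thus a deformation of a chain yields a deformation of any stably equivalent chain, with stably equivalent members. This proves (1).

For (2), add free summands until all ranks equal some $r$. Choose injections $M_i\to A^r\to M_{i+1}$, and add general multiples of the composites to the given maps. The maps become injective. Finally embed $M_l$ in $A^r$.

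Given a deformation of the resulting chain, lift the map $M_l\to A^r$. The cokernels in $A\{t\}^r$ are finite and flat over $\C\{t\}$, so they define an arc in the Quot scheme. Conversely, an arc gives a deformation. Now (2) follows from curve selection.

In (3), the points of this arc with $t\neq0$ lie in the closure of the locally free locus by (2), because their other support points are smooth. Hence so does the central point.
\end{proof}

Say that $f$ satisfies $(L_l)$ if $\dim_zZ_f(\p)\geqslant\dim\p$ for every flag with $l$ steps and every $z\in N_f(\p)$.

\begin{lemma}\label{lem:crit}
Let $f$ have multiplicity $m$, with $(m-2)(l-1)<4$. A chain of finite colength in $A^r$, corresponding to $z\in N_f(\p)$, is smoothable if and only if $\dim_zZ_f(\p)\geqslant\dim\p$. In particular, $(L_l)$ holds if and only if all chains of length $l$ are smoothable.
\end{lemma}
\begin{proof}
The locally free locus has pure dimension $rn$. Near the given point its complement has smaller dimension, as in the proof of Proposition \ref{prop:neg}. Now use \eqref{eq:adhm} and Lemma \ref{lem:chain}.
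\end{proof}

\begin{lemma}\label{lem:product}
If $f'$ and $f''$ satisfy $(L_l)$, then so does $f=f'f''$.
\end{lemma}
\begin{proof}
Let $z=(X,Y)\in N_f(\p)$ and put $V'=\ker f'(X,Y)$. Then $f''$ kills $V/V'$. Let $\mathfrak q\subset\p$ be the stabilizer of $V'$. Any two flags admit a common splitting, so $\mathfrak q=\p'\oplus\p''\oplus\mathfrak n$. Here $\p'$ and $\p''$ preserve the induced flags on $V'$ and $V/V'$, and $\mathfrak n$ is the off-diagonal block.

Let $Z'$ be the space of commuting pairs in $\mathfrak q$ whose diagonal blocks lie in $Z_{f'}(\p')$ and $Z_{f''}(\p'')$. It is contained in $Z_f(\p)$. It is cut out of $Z_{f'}(\p')\times Z_{f''}(\p'')\times\mathfrak n^2$ by $\dim\mathfrak n$ equations. Hence $\dim_zZ'\geqslant\dim\mathfrak q$.

Let $P'$ be the group of units of $\mathfrak q$. The space $P\times^{P'}Z'$ has dimension at least $\dim\p$ at $(1,z)$. Its fibre over $z\in Z_f(\p)$ is a single point, since $V'$ is the only subspace of its dimension killed by $f'(X,Y)$. So the map to $Z_f(\p)$ is finite near that point, and the bound follows.
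\end{proof}

\begin{lemma}\label{lem:double}
If $A$ is a domain of multiplicity at most two, then every chain is smoothable.
\end{lemma}
\begin{proof}
Write $A=\C\{u^2,u^{2\delta+1}\}$ and use induction on $\delta$. For $\delta=0$ all the modules are free. For $\delta>0$, put $A'=\C\{u^2,u^{2\delta-1}\}$. The maximal ideal of $A$ is $\m=u^2A'$.

We may assume that no $M_i$ has a free summand. Then $M_i^*=\Hom_A(M_i,\m)$ is an $A'$-module, and so is $M_i=M_i^{**}$; this observation is due to Bass \cite{Bass}. The maps are automatically $A'$-linear. By induction the chain has a smoothing over $A'$. By Lemma \ref{lem:chain}(3), we may therefore assume that all $M_i$ are free over $A'$.

The maps are now matrices over $A'$. Their constant terms form a representation of a quiver of type $A$, and the space of such representations has an open orbit. Adding $t$ times general constant matrices, and using Lemma \ref{lem:chain}(3) again, we may assume that the constant terms lie in this orbit. The orbit map is smooth. So after changes of bases over $A'$, the chain is $W_\bullet\otimes_\C A'\cong W_\bullet\otimes_\C\m$ for a chain $W_\bullet$ of vector spaces. Let $\mathcal I\subset A\{t\}$ be the ideal of a point moving from $p$ into the smooth locus. Then $W_\bullet\otimes_\C\mathcal I$ is a smoothing.
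\end{proof}

The next statement is essentially Rego's theorem \cite{Reg82}. We include a short proof. The use of the polar curve to lower the multiplicity goes back to \cite{Reg80}.

\begin{lemma}\label{lem:one}
For every reduced $f$, every chain of length one is smoothable.
\end{lemma}
\begin{proof}
We use induction on the multiplicity $m$, the case $m=1$ being clear. Let $M$ have rank $r$, and let $\wt A$ be the normalization of $A$. Any $r$ general elements of $M^*$ form a basis of $\wt AM^*$. So $A^r\subset M^*\subset\wt A^r$. Dualizing gives $\mathfrak cA^r\subset M\subset A^r$, where $\mathfrak c$ is the conductor.

The derivative $f_y$ lies in $\mathfrak c$. Hence $A^r/M$ defines a point $z$ which lies in $N_{f+tf_y}(\p)$ for all $t$. For general small $t$, the germ $f+tf_y$ is reduced of multiplicity $m-1$. By induction and Lemma \ref{lem:crit}, we have $\dim_zZ_{f+tf_y}(\p)\geqslant\dim\p$. By semicontinuity of fibre dimension, the same holds at $t=0$. Lemma \ref{lem:crit} now shows that $M$ is smoothable.
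\end{proof}

\begin{proposition}\label{prop:smoothable}
Suppose $(m-2)(l-1)<4$. If $l=1$, or if all branches of $f$ have multiplicity at most two, then every chain of length $l$ is smoothable.
\end{proposition}
\begin{proof}
The first case is Lemma \ref{lem:one}. In the second, each branch satisfies $(L_l)$ by Lemmas \ref{lem:double} and \ref{lem:crit}. So $f$ satisfies $(L_l)$ by Lemma \ref{lem:product}, and Lemma \ref{lem:crit} applies.
\end{proof}

\section{Irreducibility of nested Quot schemes when $d_1,\dots,d_l\gg0$}

\begin{lemma}\label{lem:global}
Let $C$ be locally planar, and let $S_\bullet\in\Q$ satisfy $\Hom(F_1,E\otimes\omega)=0$. If the chain of analytic stalks $S_1\to\dots\to S_l$ is smoothable at each point of $\Sigma$, then $S_\bullet$ lies in the closure of $\Qlf$.
\end{lemma}
\begin{proof}
We may assume that $\Sigma\neq\emptyset$, so that $C^\circ=C\setminus\Sigma$ is affine. Let $\widehat R$ be the completion of $R$ and $K$ its total ring of fractions. Trivialize $E$ over $\widehat R$. Lift $S_l\to E$ to the given smoothings and complete. We obtain submodules
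$$\mathcal M_1\subset\dots\subset\mathcal M_l\subset\widehat R[[t]]^r$$
whose quotients are flat over $\C[[t]]$, and which are projective after inverting $t$. Over $K[[t]]$ they generate a flag of direct summands. This flag is the image of the constant flag $S_\bullet\otimes K$ under some $\gamma\in\GL_r(K[[t]])$ with $\gamma\equiv1\bmod t$.

Lemma \ref{lem:obs} gives $H^1(\G)=0$. Computing this group from $C^\circ$ and the formal neighbourhood of $\Sigma$, we find
$$\mathfrak{gl}_r(K)=\mathfrak{gl}_r(\widehat R)+H^0(C^\circ,\END E)+\p_K,$$
where $\p_K$ is the stabilizer of the constant flag. By successive approximation, there are $a\in\GL_r(\widehat R[[t]])$ and $b\in H^0(C^\circ,\END E)[[t]]$, both congruent to $1$ modulo $t$, such that $b^{-1}a\gamma$ preserves the constant flag.

Modulo each power of $t$, the chains $a\mathcal M_\bullet$ and $b(S_\bullet|_{C^\circ})$ then agree over $K$. They glue to a flat deformation of $S_\bullet$ inside $E$. These deformations are compatible, and define a $\C[[t]]$-point of $\Q$. Along $\Sigma$ the completions of its kernels are the $a\mathcal M_i$. So its generic point lies in $\Qlf$.
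\end{proof}

\begin{theorem}\label{thm:main}
Let $C$ be an integral locally planar projective curve with largest multiplicity $m$, and put $\kappa=(m-2)(l-1)$. Let $E$ be a vector bundle of rank $r$, and let $r>k_1>\dots>k_l>0$. For $\bd\gg0$ the following hold.
\begin{enumerate}
\item If $\kappa<4$, then $\dim\Q=\ed$, and exactly one component has this dimension.
\item If $\kappa=4$, then $\dim\Q=\ed$, and at least two components have this dimension.
\item If $\kappa>4$, then at least two components have dimension $\geqslant\ed$, and $\dim\Q\geqslant\ed+\lfloor(r-k_1)/4\rfloor^2$.
\item Let $\kappa<4$. If $l=1$, or if every analytic branch of $C$ has multiplicity at most two, then $\Q$ is irreducible and generically smooth.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:lf}, the closure of $\Qlf$ is a generically smooth component of dimension $\ed$. The complement of $\Qlf$ is a union of finitely many $\Q_B$ with $B$ nontrivial. By Proposition \ref{prop:large}, these have dimension $\ed+\ex(B)$. So Proposition \ref{prop:neg} gives (1), and also the dimension in (2).

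If $\kappa\geqslant4$, take $B$ from Proposition \ref{prop:pos}. Then $\Q_B$ is disjoint from $\Qlf$ and has dimension at least $\ed$. Hence it is not contained in the closure of $\Qlf$, and it yields a second component of dimension at least $\ed+\ex(B)$. This proves (2) and (3).

For (4), Proposition \ref{prop:large} shows that $\Hom(F_1,E\otimes\omega)=0$ on a dense subset of $\Q$. By Proposition \ref{prop:smoothable} and Lemma \ref{lem:global}, this subset lies in the closure of $\Qlf$.
\end{proof}

The use of subschemes of length two in the next proof follows \cite{Reg80,KK}.

\begin{theorem}\label{thm:nonplanar}
If $C$ is not locally planar, then $\Q$ is reducible for all $E$, all $\bk$ and all $\bd\gg0$.
\end{theorem}
\begin{proof}
Since $\Qlf$ is open and nonempty, it suffices to find a point outside its closure.

Suppose that $C$ is not Gorenstein at $p$. By Proposition \ref{prop:large}, there is a point of $\Q$ with $S_{1,p}\cong\omega_p^{s_1}$. We have $\Ext^1(\omega_p,\omega_p)=0$. So in any one-parameter deformation this isomorphism lifts to a map of families near $p$, which is again an isomorphism by flatness and Nakayama's lemma. As $\omega_p$ is not free, the point is not in the closure of $\Qlf$.

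Now let $C$ be Gorenstein, with a point $p$ of embedding dimension at least three. The subschemes of length two supported at $p$ form the projective space $\mathbb P(T_pC)\subset\Q^0_2(\O_C)$, of dimension at least two. Lemma \ref{lem:W} gives a nontrivial family of rank one modules with nonnegative excess. By Lemma \ref{lem:stable}, there is also such a family $B$ with ranks $s_1,\dots,s_l$. Then $\dim\Q_B\geqslant\ed$, and we conclude as in Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:main}
Let $C$ be an integral projective curve and let $\bd\gg0$.
\begin{enumerate}
\item For $l=1$, the scheme $\Q$ is irreducible if and only if $C$ is locally planar.
\item For $l\geqslant5$, it is irreducible if and only if every point of $C$ has multiplicity at most two.
\item If all branches of $C$ have multiplicity at most two, it is irreducible if and only if $C$ is locally planar and $(m-2)(l-1)<4$.
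\item If $C$ is smooth, it is an integral normal local complete intersection of dimension $\ed$.
\end{enumerate}
\end{corollary}
\begin{proof}
Points of multiplicity two are planar. So (1), (2) and (3) follow from Theorems \ref{thm:main} and \ref{thm:nonplanar}. Statement (4) is Proposition \ref{prop:lf}.
\end{proof}

\begin{remark}\label{rem:open}
The cases in which we have not decided irreducibility have $(l,m)$ equal to $(2,3)$, $(2,4)$, $(2,5)$, $(3,3)$ or $(4,3)$, with a branch of multiplicity at least three. By Lemmas \ref{lem:crit}, \ref{lem:product} and \ref{lem:global}, irreducibility in these cases would follow from the local property $(L_l)$ for irreducible $f$ in the same range. We have not proved this property.
\end{remark}

\end{document}
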